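# Action dimension and boundaries of thick buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a uniform lattice of a thick building of type $W$ has action dimension at least twice the mod 2 virtual cohomological dimension of $W$. This is the mod 2 form of a conjecture of Schreve; the original form turns out to be false. We also show that every thick locally finite hyperbolic building, right-angled or not, has a universal Menger space as its boundary.

**Mathematics Subject Classification (2020):** 20E42, 20F65, 20F67, 54F35

## Introduction

The action dimension of a discrete group is the least dimension of a contractible manifold on which the group acts properly. It was introduced by Bestvina, Kapovich and Kleiner ([BKK]). Their basic example is a product of $n$ non-abelian free groups. This group acts on a product of $n$ trees, and thickening each tree to a plane gives a proper action on $\mathbf R^{2n}$. No smaller dimension will do: the product of trees contains the cone over the join of $n$ three-point sets, and van Kampen's obstruction to embedding this join in $\mathbf R^{2n-2}$ is non-zero.

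A product of trees is a Euclidean building. Schreve ([Sc]) obtained the same lower bound, twice the dimension, for uniform lattices of all thick Euclidean buildings. His proof uses the spherical building at infinity, which is not available for other types. He conjectured ([Sc, Section 5.1]) that $\operatorname{actdim}\Gamma\ge 2\operatorname{gdim}\Gamma$ whenever $\Gamma$ acts properly and cocompactly on a thick locally finite building; here gdim is the geometric dimension. He singled out hyperbolic buildings as an open case.

We settle this conjecture. As stated it is false (see the appendix). It becomes true, for buildings of every type, when dimension is measured over $\mathbf F_2$. Write $\operatorname{vcd}_2$ for the virtual cohomological dimension over $\mathbf F_2$.

**Main Theorem.** *Let $X$ be the Davis realisation of a thick locally finite building of type $(W,S)$, with $S$ finite. Let $\Gamma$ be a finitely generated group quasi-isometric to $X$. Then*
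$$\operatorname{actdim}\Gamma\ge 2\operatorname{vcd}_2W .$$

Suppose that $\Gamma$ is a uniform lattice. If it is torsion-free, then $\operatorname{vcd}_2W=\operatorname{cd}_{\mathbf F_2}\Gamma$ by [DDJMO], so Schreve's inequality holds whenever $\operatorname{cd}_{\mathbf F_2}\Gamma=\operatorname{gdim}\Gamma$. For Euclidean and hyperbolic buildings our bound is $2\dim X$. Also, [DDJMO] gives $\operatorname{cd}_{\mathbf Q}\Gamma\le\operatorname{vcd}_2W$. Hence all these lattices satisfy the inequality conjectured by Davis and Okun ([DOk]): if $b_k^{(2)}(\Gamma)\ne0$, then $\operatorname{actdim}\Gamma\ge2k$.

The hyperbolic buildings for which [Sc] records the bound are those whose boundary was known to be a Menger space. This was known in dimension two (Benakli, [Bn]) and in the right-angled case (Dymara and Osajda, [DyO]). Kapovich's problem list [K] asks whether right angles are needed. They are not.

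**Boundary Theorem.** *Let $X$ be a thick locally finite building whose chamber is a compact Coxeter polytope in $\mathbf H^{n+1}$, $n\ge1$. Then $\partial X$ is homeomorphic to the universal Menger space $\mu^n$.*

This applies, for instance, to the 3- and 4-dimensional Kac–Moody buildings of compact hyperbolic type over any finite field.

Both proofs use Morse theory for a convex function (cf. [BB], [BMM], [DyO]). The local data are complements of convex sets in spherical buildings, which we study in section 2.

The Main Theorem is proved in section 3 by a coarse van Kampen argument (cf. [BKK], [Ba]). We do not exhibit an obstructor complex. Instead, we show that suitable cochains on $X\times X$ can be pushed arbitrarily far from the diagonal (Proposition 3.2).

For the Boundary Theorem we use Bestvina's theorem ([Be]): a compact metric space is homeomorphic to $\mu^n$ if it is $n$-dimensional, $(n-1)$-connected and locally $(n-1)$-connected, and any two maps of the $n$-disc into it can be approximated by maps with disjoint images. As in [DyO], we get the last property from two maps close to the identity with disjoint images. In [DyO] these are morphisms of the building, and their construction depends on right angles. Ours are defined only on the boundary. A panel divides the boundary into at least three sides, and we fold one side into another (sections 4 and 5).

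## 1. Buildings and their realisations

Our general references are [AB] and [D2]. Throughout, $(W,S)$ is a Coxeter system with $S$ finite, and $\Delta$ is a building of that type, viewed as a set of chambers. It is *thick* and *locally finite*: every panel belongs to finitely many chambers, and to at least three.

A set $T\subseteq S$, or a residue of type $T$, is *spherical* if $T$ generates a finite group. The *rank* of the residue is $|T|$. The non-empty spherical sets are the simplices of the *nerve* $L$. If $n=\operatorname{vcd}_2W$, then some full subcomplex $L_J$ of $L$ has $\widetilde H_{n-1}(L_J;\mathbf F_2)\ne0$; this follows from Davis's formula for $H^*(W;\mathbf ZW)$ ([D2, Section 8.5]).

The *folding map* $\pi_c\colon\Delta\to W$ is the Weyl distance from a chamber $c$. In each realisation below it induces a 1-Lipschitz map onto the model apartment, isometric on every apartment containing $c$. We need two facts about projections ([AB, Section 5.3]).

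- **(F1)** If $g$ is the projection of $c$ to a residue $R$, then $\pi_c=\pi_c(g)\,\pi_g$ on $R$.
- **(F2)** For residues $R_1,R_2$, the sets $P_1=\operatorname{proj}_{R_1}R_2$ and $P_2=\operatorname{proj}_{R_2}R_1$ are residues. The projections are mutually inverse isomorphisms between them, up to renaming types. In an apartment meeting $R_1$ and $R_2$, the walls crossing $P_i$ are those crossing both $R_1$ and $R_2$, and corresponding chambers lie on the same side of each such wall.

A spherical residue $R$ of rank $m+1$ has a *spherical realisation* $\Theta(R)$. This is an $m$-dimensional CAT(1) simplicial complex whose apartments are unit spheres. Subresidues of rank $j$ correspond to simplices of dimension $m-j$. A subset is *convex* if it contains the shortest arc between any two of its non-antipodal points. The following facts are standard.

- **(S1)** If a chamber has a panel in the boundary wall of a closed half-apartment, then some apartment contains both the chamber and the half-apartment.
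- **(S2)** Suppose that apartments $a,a'$ share a chamber $c$ but continue differently across a panel $\sigma$ of $c$. Then $a\cap a'$ lies in the closed half of $a$ which contains $c$ and is bounded by the wall of $\sigma$.

The *Davis realisation* $X$ of $\Delta$, with the Moussong metric, is a proper CAT(0) space with convex apartments ([D1]). The chambers containing a point $x$ form a spherical residue $R(x)$. For a spherical residue $R$ put $K_R=\{x\mid R\subseteq R(x)\}$.

- **(M1)** Let $W_0$ be a finite reflection subgroup of $W$, with fixed set $F$ in the model apartment. The $\varepsilon$-neighbourhood of $F$ is the metric product of $F$ and the $\varepsilon$-ball in the span of the roots of $W_0$. Here $\varepsilon>0$ depends only on $(W,S)$.
- **(M2)** A point $x\in X$ has arbitrarily small convex neighbourhoods which are metric products $B\times U$. Here $B$ is a ball about the apex of the Euclidean cone over $\Theta(R(x))$, and $U$ is a neighbourhood of $x$ in $K_{R(x)}$. For $R\subseteq R(x)$, a point $(v,u)$ belongs to $K_R$ exactly when $v$ lies in the cone over the closed simplex of $R$.
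- **(M3)** Each $K_R$ is compact and convex. If $x,y$ lie in one chamber and $z$ is an interior point of $[x,y]$, then $R(z)=R(x)\cap R(y)$.

Indeed, an apartment is made of Euclidean Coxeter cells, and $W_0$ acts as a linear reflection group on each cell meeting $F$. This gives (M1) and (M2). By (M1), half-apartments are convex, and a geodesic which touches a wall at an interior point without crossing it lies in that wall. This gives (M3).

Finally, we record a standard fact about polyhedra, proved one cell at a time (cf. [Sz]).

- **(H)** Suppose that a subset $Z$ of a locally finite polyhedral complex meets each closed cell in the trace of an open or closed half-space. Then $Z$ deformation retracts onto the union of the closed cells contained in $Z$, and no point leaves a closed cell containing it.

## 2. Spherical buildings

In this section $\Theta$ is a finite thick spherical building of dimension $m\ge0$.

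### 2.1. Ordering apartments

Orderings of the following kind go back to von Heydebreck ([vH, Lemma 3.5]). We need the additional control given by b).

**Lemma 2.1.** *Let $g$ be a chamber of an apartment $a_0$. The apartments containing $g$ can be listed as $a_0,a_1,\dots$ so that, for $i\ge1$, the set $C_i=a_i\setminus\bigcup_{j<i}a_j$ has the following properties.*

*a) It is the intersection of a non-empty family of open half-apartments of $a_i$, each containing the open chamber opposite to $g$.*

*b) Every antipodal pair in its closure lies in $a_0$.*

*Proof.* Fix a reduced word for the longest element of the Weyl group. Apartments $a$ containing $g$ correspond bijectively to galleries $g=c_0,\dots,c_N$ of that type. Let $\alpha_k(a)$ be the closed half of $a$ containing $c_{k-1}$ but not $c_k$. The hemisphere $\pi_g(\alpha_k(a))$ does not depend on $a$.

To each initial segment of such a gallery we assign an apartment containing it. To $(c_0)$ we assign $a_0$. Suppose that $a$ is assigned to $(c_0,\dots,c_{k-1})$. Call the continuation inside $a$ *preferred*, and assign $a$ to it. To any other continuation $c_k$ assign an apartment containing $\alpha_k(a)\cup c_k$, using (S1).

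Order the galleries lexicographically, with preferred continuations first. Let $J$ be the set of non-preferred steps in the gallery of $a_i$. An earlier gallery first differs from this one at some $k\in J$, so by (S2) its apartment meets $a_i$ inside $\alpha_k(a_i)$. Conversely, for $k\in J$, (S1) gives an apartment containing $\alpha_k(a_i)$ and the preferred $k$-th chamber, and this apartment is earlier. Thus $C_i=a_i\setminus\bigcup_{k\in J}\alpha_k(a_i)$, which proves a).

The apartments assigned along the gallery lead from $a_0$ to $a_i$. They change only at steps $k\in J$, and then the half $\alpha_k$ is kept. Hence $\bigcap_{k\in J}\alpha_k(a_i)\subseteq a_0$. An antipodal pair in $\overline{C_i}$ lies in the boundary of each $\alpha_k(a_i)$, $k\in J$. This proves b). ⋄

### 2.2. Complements of convex sets

The next lemma is a variant of the hemisphere theorem of [DyO, Theorem A.2] and [Sz]. The argument is essentially Schulz's.

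**Lemma 2.2.** *Let $Z\subset S^m$ be a closed hemisphere whose interior meets the open chamber opposite to $\pi_g(g)$. Then $\pi_g^{-1}(Z)$ is $(m-1)$-connected.*

*Proof.* The case $m=0$ is clear. By Lemma 2.1, $\pi_g^{-1}(Z)$ is obtained from a copy of $Z$ by successively attaching copies of $Z$ along subpolyhedra $Z\setminus C$, where $C=\pi_g(C_i)$. By the van Kampen, Mayer–Vietoris and Hurewicz theorems, it is enough to check that $Z\setminus C$ is $(m-2)$-connected.

The convex set $C$ contains an interior point of $Z$. Radial projection from this point deformation retracts $Z\setminus C$ onto $\partial Z\setminus C$. The set $C\cap\partial Z$ is empty, or it is an open convex subset of an open hemisphere of $\partial Z$. So $\partial Z\setminus C$ is an $(m-1)$-sphere or is contractible. ⋄

**Lemma 2.3.** *Let $D\subseteq\Theta$ be convex, and let $\Theta_D$ be the union of the closed simplices disjoint from $D$. Suppose that some apartment $a_0$ contains no antipodal pair of points of $D$. Then $\widetilde H_k(\Theta_D;\mathbf F_2)=0$ for $k<m$.*

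*Proof.* Apply Lemma 2.1 and put $C_0=a_0$. Filter the augmented chain complex of $\Theta$ by the unions $a_0\cup\dots\cup a_i$. The $i$-th quotient $A_i$ is spanned by the open simplices in $C_i$, together with the empty simplex if $i=0$. Its homology is $\mathbf F_2$ in degree $m$, generated by the sum of all its chambers. The corresponding quotient for $\Theta_D$ is a subcomplex $A_i'\subseteq A_i$. It suffices to show that $A_i'$ has no homology below degree $m$.

We may assume that $D$ meets $\overline{C_i}$, since otherwise $A_i'=A_i$. Choose a point of $D$ in every open simplex of $\overline{C_i}$ that meets $D$. The convex set $D\cap\overline{C_i}$ contains no antipodal pair, by Lemma 2.1 b). So the convex hull $D'$ of the chosen points is a compact subset of an open hemisphere of $a_i$. In that hemisphere take an open convex neighbourhood $D''$ of $D'$ which meets the same closed simplices as $D'$.

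An open simplex of $C_i$ meets $D''$ exactly when its closure meets $D$. Hence $A_i/A_i'$ is the complex of locally finite cellular chains of $D''\cap C_i\cong\mathbf R^m$. Its homology is $\mathbf F_2$ in degree $m$, again generated by the sum of the chambers. Thus $A_i\to A_i/A_i'$ is a homology isomorphism, and $A_i'$ is acyclic. ⋄

### 2.3. Folded apartments

Thickness lets us produce apartments to which Lemma 2.3 applies. Given $\xi\in\Theta$, the *horizontal part* $\Theta^h$ is the join of those irreducible factors of $\Theta$ in which $\xi$ has no component.

**Lemma 2.4.** *Let $\xi$ be a point of an apartment $a'$. There is an apartment $a$ such that $a\cap\Theta^h=a'\cap\Theta^h$ and*
$$d(\xi,v)+d(\xi,-v)>\pi$$
*for every antipodal pair $\pm v$ in $a\setminus\Theta^h$. In particular, for every apartment there is another one sharing no antipodal pair with it.*

*Proof.* Let $\Omega$ be the union of the closed chambers of $a'$ containing $-\xi$. Let $H_1,\dots,H_k$ be the distinct walls of $a'$ which contain a panel of $\Omega$ but miss $-\xi$. For each $i$ choose such a panel in $H_i$, and three chambers on it: $c_i\subseteq\Omega$, its neighbour $c_i'$ in $a'$, and a third chamber $c_i''$.

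Using (S1), for $i=1,\dots,k$ in turn, replace the half-apartment beyond the $i$-th panel by one containing $c_i''$. Since the walls are distinct, this affects neither $\Omega$ nor the chambers at the other chosen panels. We obtain an apartment $a$ containing $\Omega$ and all $c_i''$. It contains $a'\cap\Theta^h$, because $\Omega$ does.

Suppose that $v\in a$ is not on the wall of $a$ through the $i$-th panel. Let $\rho$ be the retraction onto $a'$ centred at $c_i'$, and let $r$ be the reflection of $a'$ in $H_i$. By (S1), $\rho$ maps both halves of $a$ isometrically onto the half of $a'$ containing $c_i$. Hence $\rho(-v)=r(-\rho(v))$. The points $\xi$ and $-\rho(v)$ lie strictly on the same side of $H_i$. Therefore
$$d(\xi,v)+d(\xi,-v)\ge d(\xi,\rho(v))+d(\xi,r(-\rho(v)))>d(\xi,\rho(v))+d(\xi,-\rho(v))=\pi .$$

It remains to see that the $k$ walls intersect in the horizontal part. Let $\beta_s$ be the simple roots of a chamber of $\Omega$, and let $I=\{s\mid\beta_s\perp\xi\}$. The walls have normals $w\beta_s$, with $w\in W_I$ and $s\notin I$. Their span is $W_I$-invariant and contains $\beta_s$ for each $s\notin I$, so it is invariant under the whole Weyl group. It is therefore the sum of the non-horizontal irreducible summands.

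For the last assertion take $\xi$ in the interior of a chamber. Then $\Theta^h$ is empty, and $d(\xi,v)+d(\xi,-v)=\pi$ for every antipodal pair in $a'$. ⋄

## 3. Action dimension

In this section $X$ is the Davis realisation of $\Delta$, and all coefficients are in $\mathbf F_2$.

### 3.1. Closest pairs

Let $x,y\in X$, $R_1=R(x)$ and $R_2=R(y)$. Assume that
$$t:=d(x,y)=d(K_{R_1},K_{R_2}).$$
The set $N=\{(x',y')\mid d(x',y')\le t\}$ is convex in $X\times X$. Put $\Theta_i=\Theta(R_i)$ and $\Theta=\Theta_1*\Theta_2$. The cone over $\Theta$ is the product of the cones over the $\Theta_i$.

Choose small neighbourhoods of $x$ and $y$ as in (M2), and write their points as $x'=(v_1,u_1)$ and $y'=(v_2,u_2)$. Let $D\subseteq\Theta$ be the set of directions of the non-zero vectors $(v_1,v_2)$ coming from such pairs $(x',y')\in N$. Since $N$ is convex, so is $D$.

**Lemma 3.1.** *Some apartment of $\Theta$ contains no antipodal pair of points of $D$.*

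*Proof.* We first derive two constraints on a vector $(v_1,v_2)$ coming from $(x',y')\in N$.

Suppose that $t>0$. The initial part of $[x,y]$ has constant $U$-coordinate, since otherwise a point of $K_{R_1}$ would be closer to $y$ than $x$ is. So its direction is a point $\xi_1\in\Theta_1$. Similarly, $[y,x]$ gives $\xi_2\in\Theta_2$. Write $\langle v,\xi\rangle=|v|\cos d(v/|v|,\xi)$, and $\langle0,\xi\rangle=0$. We claim that
$$\langle v_1,\xi_1\rangle+\langle v_2,\xi_2\rangle\ge0.\tag{1}$$
Let $(x_s,y_s)$, $0\le s\le1$, be the geodesic from $(x,y)$ to $(x',y')$, and let $z$ be the midpoint of $[x,y]$. The angle at $z$ between $x_s$ and $y_s$ is $\pi-O(s)$. The CAT(0) law of cosines and the first variation formula ([BH, II.3.6]) give
$$t\ge d(x_s,y_s)\ge d(x_s,z)+d(z,y_s)-O(s^2)=t-s\bigl(\langle v_1,\xi_1\rangle+\langle v_2,\xi_2\rangle\bigr)+o(s).$$
This proves (1).

Let $\Theta_i^h$ be the horizontal part for $\xi_i$; if $t=0$, put $\Theta_i^h=\Theta_i$. Use (F2) to identify $\Theta(P_1)$ and $\Theta(P_2)$ with one building $\Theta_0$. In an apartment containing $x$ and $y$, the walls belonging to $\Theta_0$ are those containing $[x,y]$. A wall belonging to $\Theta_i^h$ contains the direction $\xi_i$, hence all of $[x,y]$. So each $\Theta_i^h$ is naturally a join factor of $\Theta_0$. The second constraint is:
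$$\text{if }v_1\text{ and }v_2\text{ are both horizontal, then }v_1=v_2\text{ in the cone over }\Theta_0.\tag{2}$$

To see this, take an apartment containing $x'$ and $y'$. It also contains $K_{R_1}$ and $K_{R_2}$. Apply (M1) to the group generated by the reflections in the walls containing $[x,y]$. By (F2), the span of its roots is the cone over an apartment of $\Theta_0$, and in the resulting product $x'$ and $y'$ still have coordinates $(v_1,u_1)$ and $(v_2,u_2)$. Since $u_i\in K_{R_i}$,
$$t^2\ge|v_1-v_2|^2+d(u_1,u_2)^2\ge|v_1-v_2|^2+t^2 .$$
This proves (2).

By Lemma 2.4, there are apartments $b_1,b_2$ of $\Theta_0$ with no common antipodal pair. If $t=0$, put $a_i=b_i$. Otherwise, take apartments $a_i\subseteq\Theta_i$ as in Lemma 2.4 for $\xi_i$, with $a_i\cap\Theta_i^h=b_i\cap\Theta_i^h$.

Suppose that $\pm(v_1,v_2)$ is an antipodal pair in $D\cap(a_1*a_2)$. If $t>0$, then $\langle v_i,\xi_i\rangle+\langle-v_i,\xi_i\rangle$ is zero for horizontal $v_i$ and negative otherwise. Adding the two instances of (1) shows that both $v_i$ are horizontal; for $t=0$ this holds by definition. Applying (2) to both points of the pair, we get an antipodal pair in $b_1\cap b_2$, a contradiction. ⋄

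### 3.2. Leaving the diagonal

Let $\mathcal C^j$ be the vector space with basis the spherical residues of rank $j$. Define $\delta R$ as the sum of the spherical residues of rank $j+1$ containing $R$. Then $\delta^2=0$.

The complex $\mathcal C\otimes\mathcal C$ has a basis of pairs $\omega=(R_1,R_2)$, which we order by inclusion. The degree of a pair is the sum of the two ranks. Put
$$K_\omega=K_{R_1}\times K_{R_2},\qquad m(\omega)=d(K_{R_1},K_{R_2}).$$
The function $m$ is non-decreasing. So, for $t\ge0$, the pairs with $m(\omega)>t$ span a subcomplex $\mathcal F_t$. It is invariant under the involution $\iota$ exchanging the two factors.

**Proposition 3.2.** *For every $t\ge0$ and $j>0$ we have $H^j\bigl((\mathcal C\otimes\mathcal C)/\mathcal F_t\bigr)=0$.*

*Proof.* Let $\operatorname{Min}(\omega)$ be the convex set of those $(x,y)\in K_\omega$ for which $d(x,y)=m(\omega)$. By (M3), among the pairs $(R(x),R(y))$ with $(x,y)\in\operatorname{Min}(\omega)$ there is a smallest one; call it $\hat\omega$. Then $\omega\le\hat\omega$ and $\operatorname{Min}(\hat\omega)=\operatorname{Min}(\omega)$.

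If $\omega\le\omega'$ and $m(\omega)=m(\omega')$, then $\operatorname{Min}(\omega')\subseteq\operatorname{Min}(\omega)$, so $\hat\omega\le\hat\omega'$. Moreover, $m$ takes finitely many values in $[0,t]$, as it can be computed in an apartment. Thus the lexicographic order on $(m(\omega),\deg\hat\omega)$ gives a finite filtration of our complex. The associated graded complex is a direct sum, with one summand for each value $\eta$ of $\hat\omega$.

Fix $\eta$, and a point $(x,y)\in\operatorname{Min}(\eta)$ with $(R(x),R(y))=\eta$. Let $N$, $\Theta$ and $D$ be associated with $(x,y)$ as in 3.1. We have $\hat\omega=\eta$ if and only if $\omega\le\eta$ and $N\cap K_\omega\subseteq K_\eta$. By convexity and (M3), this inclusion may be tested near $(x,y)$. There, by (M2), it says that the closed simplex of $\Theta$ corresponding to $\omega$ misses $D$.

So the summand is the augmented chain complex of $\Theta_D$, with degree $j$ corresponding to dimension $\dim\Theta-j$. If $\Theta$ is empty, it is concentrated in degree $0$. Otherwise it is exact in positive degrees, by Lemmas 3.1 and 2.3. ⋄

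### 3.3. Proof of the Main Theorem

We use a standard form of the Borsuk–Ulam theorem.

**Lemma 3.3.** *Let $M$ be a contractible manifold without boundary, and let $M^*$ be the complement of the diagonal in $M\times M$. Suppose that there are singular chains $E_i\in C_i(M^*)$, $0\le i\le k$, such that $E_0$ has augmentation $1$ and $\partial E_i=(1+\iota)E_{i-1}$. Then $k<\dim M$.*

*Proof.* Let $l=\dim M$; as $M^*$ is non-empty, $l\ge1$. By duality, $H_i(M\times M,M^*)\cong H_c^{2l-i}(M)$ vanishes for $i\ne l$. Hence $H_i(M^*)=0$ for $i\ge l$. So, in the transfer sequence of the double cover, the connecting map $H_{i+1}(M^*/\iota)\to H_i(M^*/\iota)$ is onto for $i\ge l$. These groups vanish in large degrees, hence for all $i\ge l$.

On the other hand, $E_i$ projects to a cycle in $M^*/\iota$. The connecting map takes its class to that of $E_{i-1}$, and the class of $E_0$ is non-zero. Thus $H_k(M^*/\iota)\ne0$. ⋄

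Now let $\Gamma$ act properly on a contractible manifold $M$. Passing to the interior, we assume that $M$ has no boundary. Let $n=\operatorname{vcd}_2W$; we may assume that $n\ge1$. Residues are convex in the gallery metric. So, after replacing $\Delta$ by a residue of a suitable type $J$, we have $\widetilde H_{n-1}(L)\ne0$ and a quasi-isometric embedding $X\to\Gamma$. For each spherical residue $R$, let $\gamma_R\in\Gamma$ be the image of a point of $K_R$.

Choose a reduced $(n-1)$-cycle $\sum\zeta_TT$ of $L$ and a cocycle $(\theta_T)$ with $\sum\theta_T\zeta_T=1$. Fix a chamber, and let $R_T$ be its residue of type $T$. Then $c=\sum\theta_TR_T$ is a cocycle in $\mathcal C^n$.

*Claim: There are a compact set $M_0\subseteq M$ and linear maps $z\colon\mathcal C^j\to C_{n-j}(M)$ such that $\partial z=z\delta$, each $z(R)$ is supported in $\gamma_RM_0$, and $z(c)$ has augmentation $1$.*

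Fix $p\in M$. Put $z(R)=0$ if $R$ has rank greater than $n$, and $z(R)=\zeta_T\cdot\gamma_Rp$ if $R$ has rank $n$ and type $T$. Continue by downward induction. If $R$ has rank $j<n$, then $z(\delta R)$ is a reduced cycle; for $j=n-1$ this holds because $\zeta$ is a cycle. The elements $\gamma_R^{-1}\gamma_{R'}$ with $R\subseteq R'$ form a finite set. Hence $z(\delta R)$ is supported in $\gamma_RM'$, with $M'$ compact and independent of $R$. The set $M'$ contracts inside a compact set $M''$. Let $z(R)$ be a chain in $\gamma_RM''$ bounded by $z(\delta R)$. ⋄(*Claim*)

Since the action is proper, there is $t\ge0$ such that $\gamma_{R_1}M_0$ and $\gamma_{R_2}M_0$ are disjoint whenever $m(R_1,R_2)>t$. By Proposition 3.2 we can write
$$c\otimes c=e_0+\delta b_0,\qquad e_0\in\mathcal F_t.$$
Then $\delta(1+\iota)b_0=(1+\iota)e_0$ belongs to $\mathcal F_t$, so the proposition applies to $(1+\iota)b_0$. Continuing in this way we obtain
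$$(1+\iota)b_{i-1}=e_i+\delta b_i,\qquad e_i\in\mathcal F_t,$$
as long as the degree $2n-i$ of $e_i$ is positive. At each stage $\delta(1+\iota)b_i=(1+\iota)e_i$, and therefore $\delta e_i=(1+\iota)e_{i-1}$.

Compose $z\otimes z$ with the shuffle map $C_*(M)\otimes C_*(M)\to C_*(M\times M)$. The composite commutes with $\iota$ and takes $\mathcal F_t$ into $C_*(M^*)$. The image of $e_0$ has the same augmentation as that of $c\otimes c$, namely $1$. So the images of $e_0,\dots,e_{2n-1}$ satisfy the assumptions of Lemma 3.3, and $\dim M\ge2n$. ⋄(*Main Theorem*)

## 4. Sides

In sections 4 and 5 the chamber is a compact Coxeter polytope $P\subset\mathbf H^{n+1}$, and $X$ denotes the piecewise hyperbolic realisation of $\Delta$. It is a proper CAT($-1$) space ([D1], [GP]). Its *cells* are the closed faces of chambers. Folding maps extend continuously to $\overline X=X\cup\partial X$.

Given a base point $o\in X$, put $|x|=d(o,x)$ and $d_o(x,y)=e^{-(x|y)_o}$. The Gromov product extends continuously to $\overline X$, and $d_o$ satisfies the triangle inequality ([NS, Theorem 5.1]). A sequence $x_k$ converges to $\xi\in\partial X$ if and only if $d_o(x_k,\xi)\to0$.

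Fix $h>0$ such that triangles in $\overline X$ are $h$-slim and
$$d(x,[u,y])-h\le(u|y)_x\le d(x,[u,y])\qquad(x,u\in X,\ y\in\overline X).$$
We use the *shadows*
$$Sh(x,r)=\{y\in\overline X\mid(o|y)_x\le r\}=\{y\in\overline X\mid d_o(x,y)\le e^{r-|x|}\}.$$

### 4.1. Sides and shadows

Let $\sigma$ be a panel, with chambers $c_0,\dots,c_q$. Let $H$ be the wall containing the corresponding face of $P$, and let $H^+$ be the open half-space bounded by $H$ that contains $\operatorname{int}P$. The *sides* of $\sigma$ are the open sets
$$Y_i=\pi_{c_i}^{-1}(H^+)\subset X.$$
Let $O_i\subset\partial X$ be the preimage under $\pi_{c_i}$ of the open hemisphere at infinity of $H^+$.

By (F1), a chamber projecting to $c_i$ is mapped by $\pi_{c_i}$ into the closure of $H^+$, and by every other $\pi_{c_j}$ to its mirror image in $H$. Consequently, the set $Q=\pi_{c_i}^{-1}(H)$ and the *depth* $\phi(x)=d(\pi_{c_i}(x),H)$ do not depend on $i$. Also, $X\setminus Q$ is the disjoint union of the $Y_i$. Likewise, the $O_i$ are disjoint and cover the part of $\partial X$ not mapped to $\partial H$.

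Since $\pi_{c_i}$ is 1-Lipschitz, and isometric on apartments containing $c_i$, we have the following.

- **(Y1)** If a geodesic starting in $\sigma$ meets $Y_i$, then, apart from its origin, it lies in $Y_i\cup O_i$.
- **(Y2)** For $x\in Y_i$ we have $\phi(x)=d(x,X\setminus Y_i)$.
- **(Y3)** If $z\in\operatorname{int}c_i$ and $x\in Y_i\cup O_i\cup Q$, then $[z,x)\subset Y_i$. In particular, $Y_i$ is contractible.

**Lemma 4.1.** *For every $r\ge0$ there is $r'\ge r$, independent of $o$, with the following property. If $|x|\ge r'$, then for some panel, with suitably numbered chambers,*
$$Sh(x,r)\subseteq Y_1\cup O_1\subseteq\overline X\setminus(Y_0\cup O_0)\subseteq Sh(x,r').$$

*Proof.* Every line in $\mathbf H^{n+1}$ crosses some wall transversally, because $P$ is compact. By cocompactness there are $\lambda,\theta>0$ such that every segment of length $\lambda$ crosses a wall at an angle in $[\theta,\pi/2]$. Choose $\ell$ with $\sinh\ell\,\sin\theta>\sinh(r+h)$, and put $r'=2\ell+\lambda+h$.

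In an apartment containing $[o,x]$, take such a crossing point $u\in[o,x]$ with $\ell\le d(u,x)\le\ell+\lambda$. Let $\sigma\ni u$ be a panel in that wall. Let $c_0$ and $c_1$ be its chambers in the apartment, on the side of $o$ and of $x$ respectively. Let $x_0\in[o,u]$ be at distance $\ell$ from $u$. Then $x_0\in Y_0$ and $x\in Y_1$ both have depth greater than $r+h$.

If $y\in Sh(x,r)$, then $(u|y)_x\le(o|y)_x\le r$. So $[u,y]$ passes within $r+h$ of $x$, and $y\in Y_1\cup O_1$ by (Y2) and (Y1).

If $y\notin Y_0\cup O_0$, then $[u,y]$ misses $Y_0$. By slimness, $x_0$ is then within $h$ of $[o,y]$. Hence $d(x,[o,y])\le r'$. ⋄

### 4.2. Pushing to infinity

For a side $Y$ and $b>0$, let $Y(b)$ be the union of the cells contained in $Y$ on which $\phi\ge b$. Below, $Z$ is any separable metric space of dimension at most $n$.

**Lemma 4.2.** *The complex $Y(b)$ is $(n-1)$-connected. Moreover, there is a constant $\Lambda$, depending only on $b$ and $P$, such that every map $Z\to Y$ is within distance $\Lambda$ of a map into the $n$-skeleton of $Y(b)$.*

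*Proof.* Let $c$ be the chamber defining $Y$, and put $\pi=\pi_c$. The positive distances between cells and walls in $\mathbf H^{n+1}$ form a sequence $t_1<t_2<\cdots$ tending to infinity. By (H), $Y$ deformation retracts onto $Y(t_1)$, with points moving by at most $\operatorname{diam}P$. In particular, $Y(t_1)$ is contractible.

We compare $Y(t_i)$ with $Y(t_{i+1})$. On each cell in $Y$ the function $\sinh\phi$ is strictly convex, so it has a unique minimum point. For such a point $p$, with $\phi(p)=t_i$, let $St_p$ be the union of the cells with minimum point $p$. This is a cone with apex $p$. Its base $L_p$ is the union of those of its cells which miss $p$, and lies in $Y(t_{i+1})$. Thus $Y(t_i)$ is obtained from $Y(t_{i+1})$ by attaching the cones $St_p$ along their bases.

We claim that $L_p$ is $(n-1)$-connected. Let $\tau$ be the cell with $p$ in its interior, and let $k=\dim\tau$. The normal link of $\tau$ is a spherical building of dimension $n-k$. By (F1), $\pi$ induces on it the folding map based at the projection $g$ of $c$. The gradient $\nu$ of $d(\cdot,H)$ at $\pi(p)$ is normal to $\pi(\tau)$. By convexity, a cell containing $p$ has minimum point $p$ exactly when its normal directions are mapped into the closed hemisphere centred at $\nu$. Hence $L_p\cong S^{k-1}*A$, where $A$ is the largest subcomplex of the normal link mapped into that hemisphere.

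Take $z\in\operatorname{int}c$ with $\phi(z)<\phi(p)$. The normal component of the direction from $\pi(p)$ to $\pi(z)$ lies in the open chamber $\pi(g)$, and has negative inner product with $\nu$. So the interior of the hemisphere meets the opposite open chamber. By Lemma 2.2 and (H), $A$ is $(n-k-1)$-connected. The claim follows.

Therefore the pair $(Y(t_i),Y(t_{i+1}))$ is $n$-connected. By induction, every $Y(t_i)$ is $(n-1)$-connected, which is the first assertion.

By Kuratowski's extension theorem, a map from a closed subset of a separable metric space of dimension at most $n$ to $L_p$ extends over that space. So a map $Z\to Y(t_i)$ can be redefined on the preimage of each $St_p$ to take values in $L_p$. This moves points by at most $2\operatorname{diam}P$. We reach $Y(b)$ after a number of steps depending only on $b$ and $P$. Finally, we push the map off the interiors of chambers in the same way. ⋄

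The next proof uses an iteration due to Bestvina and Mess ([BM]).

**Lemma 4.3.** *There is $r>0$ with the following property. For $o\in X$, let $X_o$ be the union of the cells of dimension at most $n$ at distance greater than $r$ from $o$. Then there is a continuous map $\psi\colon X_o\to\partial X$ with $\psi(x)\in Sh(x,r+1)$ for all $x$.*

*Proof.* Let $\kappa=\operatorname{diam}P$. Put $r_0=0$ and $r_{k+1}=r_k'+\kappa$, with $r_k'$ from Lemma 4.1. Let $r=r_{n+1}$ and $b=r+\kappa+1$.

For every $k$-cell $\tau$ of $X_o$ choose $x_\tau\in\tau$ and a side $Y^\tau$ with
$$X\cap Sh(x_\tau,r_k)\subseteq Y^\tau\subseteq Sh(x_\tau,r_k').$$
If $\tau'$ is a proper face of $\tau$, then $Y^{\tau'}\subseteq X\cap Sh(x_\tau,r_k)\subseteq Y^\tau$. By (Y2), $Y^{\tau'}(b)\subseteq Y^\tau(b)$. The $n$-skeleta of these complexes are $(n-1)$-connected, by Lemma 4.2. So we can define a map $\Psi$ on $X_o$, skeleton by skeleton, which takes each $\tau$ into the $n$-skeleton of $Y^\tau(b)$.

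For $x\in\tau$ we have $Y^\tau\subseteq Sh(x,r)$. Every point of this shadow is at distance at least $|x|-r>0$ from $o$. Since $\Psi(x)$ has depth at least $b$ in $Y^\tau$,
$$|\Psi(x)|\ge|x|-r+b=|x|+\kappa+1,\qquad d_o(x,\Psi(x))\le e^{r-|x|}.$$
In particular, $\Psi$ maps $X_o$ into itself, and $d_o(\Psi^k(x),\Psi^{k+1}(x))\le e^{r-|x|-k}$. The iterates converge uniformly to a continuous map $\psi$ into $\partial X$. Summing the estimates gives $d_o(x,\psi(x))\le e^{r+1-|x|}$. ⋄

**Proposition 4.4.** *Let $Y_i$ be a side of a panel $\sigma$, and let $o\in\sigma$. For every map $g\colon Z\to Y_i$ there is a map $\hat g\colon Z\to O_i$ such that*
$$d_o(g(z),\hat g(z))\le Ce^{-|g(z)|},$$
*where $C$ depends only on $P$.*

*Proof.* Take $r$ from Lemma 4.3, and put $b=r+h+2$. Move $g$ to a map $g'$ into the $n$-skeleton of $Y_i(b)$, by Lemma 4.2. This skeleton lies in $X_o$, so we may put $\hat g=\psi\circ g'$. The estimate follows from the triangle inequality for $d_o$. The ray from $o$ to $\hat g(z)$ passes within $r+1+h<b$ of $g'(z)$. By (Y2) and (Y1), $\hat g(z)\in O_i$. ⋄

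## 5. Local connectedness and disjoint discs

The space $\partial X$ is compact and $n$-dimensional (cf. [DyO, Lemma 3.1]). Indeed, it contains $S^n$ and is an inverse limit of metric spheres, each a finite union of closed subsets of $n$-spheres.

**Proposition 5.1.** *The sets $O_i$, over all panels, are $(n-1)$-connected and form a basis of $\partial X$.*

*Proof.* Given $\xi\in\partial X$, apply Lemma 4.1 with $r=0$ to a point $x$ far along the ray from $o$ to $\xi$. Then $\xi\in O_1\subseteq Sh(x,r')$, and this shadow has $d_o$-diameter at most $2e^{r'-|x|}$. So we have a basis.

Let $f\colon S^k\to O_i$ be a map, $k\le n-1$. The geodesic cone over $f$ from an interior point of $c_i$ is a map $B^{k+1}\to\overline X$. By (Y3), its restriction $g$ to the open ball takes values in $Y_i$. Replace $g$ by the map $\hat g$ of Proposition 4.4. Since $|g(z)|\to\infty$ as $z$ approaches $S^k$, the maps $\hat g$ and $f$ together form a continuous map $B^{k+1}\to O_i$. ⋄

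Call an open set $V\subseteq\partial X$ *foldable* if there are maps $f_1,f_2\colon\partial X\to\partial X$ which are the identity outside $V$, and for which $f_1(V)$ and $f_2(V)$ are disjoint subsets of $V$. For any sets $A,B\subseteq\partial X$ we then have
$$f_1(A)\cap f_2(B)=(A\cap B)\setminus V.\tag{3}$$
Thus folding removes the intersection points in $V$ and creates no new ones.

**Lemma 5.2.** *For every panel $\sigma$ the set $V=O_1\cup\dots\cup O_q$ is foldable. Consequently, foldable sets form a basis of $\partial X$.*

*Proof.* By thickness, $q\ge2$. For $i=1,2$ we construct $f_i$ with $f_i(V)\subseteq O_i$.

Take $o\in\sigma$ and $0<a<t_1$, with $t_1$ as in the proof of Lemma 4.2. A cell $\tau$ meeting $\{\phi\le a\}$ meets $Q$ in a non-empty face. Extending over one cell at a time, we get a map $\{\phi\le a\}\to Q$ which sends the points of each $\tau$ into $\tau\cap Q$. Next, fix $z_i\in\operatorname{int}c_i$, and move each point of $Q$ towards $z_i$ by the distance $\phi(z_i)$. By (Y3), the composite is a map
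$$u_i\colon\{\phi\le a\}\to Y_i,$$
and it moves points a bounded distance.

For $\xi\in V$, the folded ray from $o$ to $\xi$ makes an angle $\theta(\xi)\in(0,\pi/2]$ with $H$. So the ray has a unique point $x(\xi)$ of depth $a$, determined by
$$\sinh|x(\xi)|\,\sin\theta(\xi)=\sinh a .$$
This point depends continuously on $\xi$. Apply Proposition 4.4 to $g=u_i\circ x\colon V\to Y_i$. Let $f_i$ be $\hat g$ on $V$ and the identity elsewhere.

On $V$ we have $d_o(\xi,f_i(\xi))\le C'e^{-|x(\xi)|}$ for a constant $C'$. A point $\eta$ of the frontier of $V$ belongs to none of the disjoint open sets $O_0,\dots,O_q$, so it folds into $\partial H$. Hence $\theta(\xi)\to0$ and $|x(\xi)|\to\infty$ as $\xi\in V$ tends to $\eta$. Thus $f_i$ is continuous.

The last assertion follows from Lemma 4.1, as in Proposition 5.1. ⋄

**Proposition 5.3.** *For every $\varepsilon>0$ there are two maps $\partial X\to\partial X$ which are $\varepsilon$-close to the identity and have disjoint images.*

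*Proof.* By Ostrand's theorem ([O]), an $n$-dimensional compactum is covered by $n+1$ families $\mathcal U_0,\dots,\mathcal U_n$, each consisting of pairwise disjoint open sets of diameter less than $\varepsilon/(n+1)$. Choose a finite cover $V_1,\dots,V_N$ of $\partial X$ by foldable sets, each lying in a member of one of these families. List first the sets assigned to $\mathcal U_0$, then those assigned to $\mathcal U_1$, and so on.

For $i=1,2$, let $F_i$ be the composite of the maps $f_i$ of $V_1,\dots,V_N$, applied in this order. The factors belonging to $\mathcal U_k$ map each member of $\mathcal U_k$ into itself and fix all other points. Together they move points by less than $\varepsilon/(n+1)$. So $F_i$ is $\varepsilon$-close to the identity. Repeated use of (3) gives
$$F_1(\partial X)\cap F_2(\partial X)=\partial X\setminus(V_1\cup\dots\cup V_N)=\emptyset .$$
⋄

*Proof of the Boundary Theorem.* Proposition 5.1 gives local $(n-1)$-connectedness, and Proposition 5.3 gives the disjoint discs property. It remains to contract a map $f\colon S^k\to\partial X$, $k\le n-1$.

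By local $(n-1)$-connectedness, $f$ is homotopic to $F_1\circ f$ when $\varepsilon$ is small. The compact image of $F_1\circ f$ misses a non-empty open set. By Lemma 4.1, that open set contains $\partial X\setminus O_0$ for some panel. So $F_1\circ f$ takes values in $O_0$, and is null-homotopic by Proposition 5.1. Bestvina's theorem now gives $\partial X\cong\mu^n$. ⋄

## Appendix

We show here that $\operatorname{vcd}_2$ in the Main Theorem cannot be replaced by the integral dimension. The example rests on a theorem of Avramidi, Davis, Okun and Schreve ([ADOS, Main Theorem]): if $L$ is a flag complex of dimension $k\ne2$ with $H_k(L;\mathbf F_2)=0$, then the right-angled Artin group $A_L$ has action dimension at most $2k+1$. For the embedding used below, compare [Ki].

**Proposition A.1.** *There is a torsion-free group $\Gamma$, acting freely and cocompactly on a thick locally finite building, with $\operatorname{gdim}\Gamma=4$ and $\operatorname{actdim}\Gamma\le7$.*

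*Proof.* Attach a 3-cell to $S^2$ by a map of degree 3, and let $L$ be a flag triangulation of the result, with vertex set $S$. Then $H^3(L;\mathbf Z)=\mathbf Z/3$ and $H_3(L;\mathbf F_2)=0$. The right-angled Coxeter group $W$ with nerve $L$ has virtual cohomological dimension 4.

The graph product of copies of $\mathbf Z/3$ over $L$ acts properly and cocompactly on a thick locally finite building of type $W$ ([D1]). Its Davis realisation $X$ has dimension 4. Let $\Gamma$ be the kernel of the natural map from the graph product to $(\mathbf Z/3)^S$. It acts freely on $X$, and $\operatorname{cd}\Gamma=4$ by [DDJMO]. Hence $\operatorname{gdim}\Gamma=4$.

For a pair of spaces $(B,A)$, let $(B,A)^L\subseteq B^S$ be the set of points whose coordinates outside $A$ are indexed by a simplex of $L$ (possibly empty). Then $X/\Gamma=(B,A)^L$, where $B$ is a tripod and $A$ is its set of endpoints. There are maps of pairs
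$$(B,A)\to(\mathbf R,\mathbf Z)\to(B,A)$$
whose composite is the identity on $A$. This composite is homotopic to the identity relative to $A$. So $X/\Gamma$ is a homotopy retract of $(\mathbf R,\mathbf Z)^L$, which covers the Salvetti complex of $A_L$. Therefore $\Gamma$ embeds in $A_L$, and $\operatorname{actdim}\Gamma\le\operatorname{actdim}A_L\le7$. ⋄
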